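\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\title{Seshadri constants of ample adjoint bundles\\ in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the optimal lower bound for the Seshadri constants of ample adjoint bundles, at arbitrary points of smooth projective $n$-folds, is $n^{-1+o(1)}$. To this end we construct Fano, Calabi--Yau and canonically polarized manifolds of Picard number one with a Seshadri constant asymptotic to $(\log_2 n)/n$. The logarithm cannot be removed for polarizations that cut out a reduced curve through the point.
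\end{abstract}

\section{Introduction}

Let $A$ be an ample divisor on a smooth complex projective variety $X$. Following Demailly \cite{Dem}, the positivity of $A$ near a point $p$ is recorded by its Seshadri constant
\[
\varepsilon(X,A;p)=\inf_{C\ni p}\frac{A\cdot C}{\mult_pC},
\]
where $C$ runs over integral curves. Miranda's examples show that these numbers have no positive lower bound, even on surfaces (see \cite[Section 5.2]{Laz}). For adjoint divisors the situation is different.

\begin{theorem}[Bauer, Szemberg \cite{BS}]\label{BS}
Let $X$ be a smooth projective variety of dimension $n$ and $L$ a nef divisor such that $K_X+L$ is ample. At every point $p$,
\[
\varepsilon(X,K_X+L;p)\geqslant \frac{2}{n^2+n+4}.
\]
For $n=2$ the optimal bound is $1/2$, and every value below $1$ has the form $(m-1)/m$ with $m$ an integer.
\end{theorem}

Write $\varepsilon_n$ for the infimum of $\varepsilon(X,K_X+L;p)$ over all such triples $(X,L,p)$ with $\dim X=n$. The theorem gives $\varepsilon_2=1/2$ and leaves open the optimal bound in higher dimension.

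\begin{problem}
How fast does $\varepsilon_n$ decrease with $n$? Is there a lower bound independent of the dimension, at least on Fano or Calabi--Yau manifolds?
\end{problem}

Lower bounds come from effective freeness. The one in Theorem \ref{BS} rests on the work of Angehrn and Siu \cite{AS}. Han \cite{Han} recently obtained a freeness bound linear in $n$, and Fujita's bound itself is proved in the preprint \cite{OAI}.

\begin{theorem}[OpenAI, {\cite[Theorem 1.1]{OAI}}]\label{free}
If $A$ is an ample divisor on a smooth projective variety $X$ of dimension $n$, then $K_X+(n+1)A$ is globally generated.
\end{theorem}

A standard argument deduces from this that $\varepsilon_n\geqslant 1/(n+2)$. For lower bounds on surfaces and threefolds in arbitrary characteristic, see R\"osler \cite{Ros}. In the other direction, products with a surface give $\varepsilon_n\leqslant 1/2$. We know of no earlier upper bound that tends to zero. Our main result is that the bound $1/(n+2)$ is optimal up to a logarithmic factor.

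\begin{theorem}\label{main}
For every $n\geqslant 2$,
\[
\frac1{n+2}\;\leqslant\;\varepsilon_n\;\leqslant\;\frac{2\log_2(n+2)}{n+2}.
\]
Moreover $\varepsilon_n\leqslant(1+o(1))(\log_2n)/n$ as $n\to\infty$. In particular $\varepsilon_n=n^{-1+o(1)}$.
\end{theorem}

The new part is the upper bound, which does not use Theorem \ref{free}. It comes from the following manifolds.

\begin{theorem}\label{examples}
Let $k\geqslant1$ and $e_1,\dots,e_k\geqslant2$ be integers, and put
\[
\mu=e_1\cdots e_k,\qquad c=\mu\sum_{j=1}^k(e_j-1).
\]
For every $n\geqslant k+1$ there are a smooth projective variety $X$ of dimension $n$, an ample divisor $A$ and a point $p\in X$ such that
\[
A^n=1,\qquad K_X\sim(c-n-1)A,\qquad \varepsilon(X,A;p)=\frac1\mu .
\]
One has $H^i(X,\cO_X)=0$ for $0<i<n$. If $n\geqslant3$, then $X$ is simply connected and $\Pic X=\Z A$.
\end{theorem}

Taking every $e_j$ equal to $2$, we see that no sign condition on the canonical class restores a bound independent of the dimension.

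\begin{corollary}\label{three}
For every $k\geqslant2$, the number $2^{-k}$ is a Seshadri constant of
\begin{enumerate}
\item $-K_X$ on a Fano manifold of dimension $k2^k$;
\item an ample divisor on a Calabi--Yau manifold of dimension $k2^k-1$;
\item $K_X$ on a canonically polarized manifold of dimension $k2^k-2$.
\end{enumerate}
All three manifolds have Picard number one.
\end{corollary}

The restriction on the possible values in Theorem \ref{BS} also disappears once the dimension is allowed to vary.

\begin{theorem}\label{values}
Every rational number $r$ with $0<r<1$ is a Seshadri constant of $-K_X$ on some Fano manifold with $\Pic X=\Z K_X$. The same holds for $K_X$ on canonically polarized manifolds with $\Pic X=\Z K_X$, and for the ample generator on Calabi--Yau manifolds with $\Pic X\simeq\Z$.
\end{theorem}

We do not close the logarithmic gap in Theorem \ref{main} in general. We close it when the point lies on a reduced curve section of the polarization, as it does in all our examples.

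\begin{theorem}\label{log}
Let $X$ be a smooth projective variety of dimension $n\geqslant2$ and $A$ an ample divisor with $A-K_X$ nef. Assume that some $n-1$ members of $|A|$ through a point $p$ intersect in a reduced curve. Then $\sigma=1/\varepsilon(X,A;p)$ satisfies
\[
\sigma(\log_2\sigma-2)\leqslant\tfrac32(n+2).
\]
Consequently the infimum of $\varepsilon(X,A;p)$ over such triples lies between $(\frac23-o(1))(\log_2n)/n$ and $(1+o(1))(\log_2n)/n$.
\end{theorem}

Both the examples and Theorem \ref{log} are governed by a curve section $\Gamma$. Suppose that $\Gamma$ has degree one. Its multiplicity at $p$ is then the inverse of the Seshadri constant, and adjunction gives $2p_a(\Gamma)\leqslant n+2$. So we look for a complete intersection singularity with large multiplicity and small arithmetic genus. A plane singularity of multiplicity $\mu$, as in Miranda's construction, contributes at least $\mu(\mu-1)/2$ to the genus, and only leads to constants of order $n^{-1/2}$. A tower of $k$ double covers has multiplicity $2^k$ and can contribute as little as $k2^{k-1}$. We realize such a tower as a curve section of a smooth weighted complete intersection.

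\section{The setting}

We work over $\C$. A manifold is a smooth connected projective variety, and divisors have integer coefficients. A Calabi--Yau manifold is simply connected, has trivial canonical bundle and satisfies $H^i(\cO_X)=0$ for $0<i<\dim X$.

\subsection{Divisors and linear systems}

An ample divisor $A$ on a manifold $X$ is called \emph{adjoint} if $A-K_X$ is nef. These are the divisors of Theorem \ref{BS}.

\begin{definition}
Let $n=\dim X\geqslant2$. A \emph{curve section} of $(X,A)$ is a scheme-theoretic intersection $\Gamma=D_1\cap\dots\cap D_{n-1}$ of dimension one, with $D_i\in|A|$.
\end{definition}

A curve section is a local complete intersection, so it has neither isolated nor embedded points. It satisfies
\begin{equation}\label{adj}
A\cdot\Gamma=A^n,\qquad \omega_\Gamma\simeq\cO_\Gamma\bigl(K_X+(n-1)A\bigr).
\end{equation}

Cutting by successive members of $|A|$ is Fujita's method of ladders \cite{Fuj90}. Broustet \cite{Br09} used it to bound Seshadri constants from below at very general points of Fano varieties. The same comparison works at any point.

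\begin{lemma}\label{ladder}
Let $\Gamma$ be a curve section through $p$. Every integral curve $C\ni p$ not contained in $\Gamma$ satisfies $A\cdot C\geqslant\mult_pC$. Hence:
\begin{enumerate}
\item if $\varepsilon(X,A;p)<1$, then it equals $A\cdot C/\mult_pC$ for an irreducible component $C$ of $\Gamma$;
\item if $\Gamma$ is integral and $\mult_p\Gamma\geqslant A^n$, then $\varepsilon(X,A;p)=A^n/\mult_p\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some $D_i$ does not contain $C$, and it passes through $p$. So $A\cdot C=D_i\cdot C\geqslant\mult_pC$. The two consequences follow because $\Gamma$ has finitely many components.
\end{proof}

\subsection{Weighted complete intersections}

The following facts are classical; see Mori \cite{Mori}.

\begin{lemma}\label{wci}
Let $n\geqslant2$, and let $\C^*$ act on $\C^{n+k+1}$ with positive weights $w_0,\dots,w_{n+k}$. Let $F_1,\dots,F_k$ be weighted homogeneous polynomials of positive degrees $d_1,\dots,d_k$, with zero scheme $V=\operatorname{Spec}R$. Assume that at every point of $V\setminus\{0\}$ the differentials $dF_j$ are independent and the stabilizer in $\C^*$ is trivial. Then $X=\Proj R$ is a manifold of dimension $n$, and $\cO_X(1)=\cO_X(A)$ for an ample divisor $A$ with
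\[
A^n=\frac{\prod d_j}{\prod w_i},\qquad K_X\sim\Bigl(\sum d_j-\sum w_i\Bigr)A .
\]
Moreover $H^i(X,\cO_X)=0$ for $0<i<n$. If $n\geqslant3$, then $X$ is simply connected and $\Pic X=\Z A$.
\end{lemma}

\begin{proof}
The ring $R$ is a complete intersection of dimension $n+1\geqslant3$, regular away from the origin. It is therefore normal, and it is a domain since $V$ is connected. As the action on $V\setminus\{0\}$ is free, $X$ is smooth, $\cO_X(1)$ is invertible and ample, and $V\setminus\{0\}$ is the complement of the zero section in its dual. Since $R$ is Cohen--Macaulay, $H^0(X,mA)=R_m$ for all $m$, and $H^i(X,\cO_X)=0$ for $0<i<n$.

The value of $A^n$ is read off from the pole at $t=1$ of the Hilbert series $\prod(1-t^{d_j})/\prod(1-t^{w_i})$. The residue along $F_1,\dots,F_k$ of the standard volume form is a nowhere vanishing top form on $V\setminus\{0\}$, of weight $\sum w_i-\sum d_j$. Contracting it with the Euler vector field gives the formula for $K_X$.

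Finally, by Hamm \cite{Hamm}, the link of an isolated complete intersection singularity of dimension $n+1$ is $(n-1)$-connected. Here the link is the circle bundle of $-A$ over $X$. For $n\geqslant3$ the homotopy and Gysin sequences give $\pi_1(X)=1$ and $H^2(X,\Z)=\Z\,c_1(A)$. Together with $H^1(X,\cO_X)=0$ this gives $\Pic X=\Z A$.
\end{proof}

\section{Curves of large multiplicity}

This section concerns complete intersection curves only. We first give the singularities used in Theorem \ref{examples}. We then show that no other choice does better by more than a constant factor.

\subsection{A tower of cyclic covers}

Keep the notation of Theorem \ref{examples}. Put $q_j=e_{j+1}\cdots e_k$, so that $q_0=\mu$, $q_k=1$ and $e_jq_j=q_{j-1}$. Give the variables $y_0,\dots,y_k$ the weights
\[
a_0=\mu,\qquad a_j=\mu+q_j\quad(1\leqslant j\leqslant k).
\]
These integers generate a telescopic semigroup in the sense of \cite{KP}, but we check directly all that we need. Consider the binomials
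\begin{equation}\label{tower}
f_1=y_1^{e_1}-y_0^{e_1+1},\qquad f_j=y_j^{e_j}-y_0^{e_j-1}y_{j-1}\quad(2\leqslant j\leqslant k).
\end{equation}
The polynomial $f_j$ is homogeneous of degree $d_j=e_ja_j=e_j\mu+q_{j-1}$.

\begin{lemma}\label{monomial}
The scheme $\Gamma_0=\{f_1=\dots=f_k=0\}\subset\C^{k+1}$ is an integral curve of multiplicity $\mu$ at the origin. Away from the origin it is smooth and $\C^*$ acts freely on it. Moreover
\[
\frac{\prod_{j=1}^k d_j}{\prod_{i=0}^k a_i}=1,\qquad \sum_{j=1}^k d_j-\sum_{i=0}^k a_i=c-1 .
\]
\end{lemma}

\begin{proof}
Each $f_j$ is monic of degree $e_j$ in $y_j$, with coefficients in $\C[y_0,\dots,y_{j-1}]$. So the coordinate ring $B$ of $\Gamma_0$ is a free $\C[y_0]$-module on the monomials $y_1^{\alpha_1}\cdots y_k^{\alpha_k}$ with $0\leqslant\alpha_j<e_j$.

Consider the homomorphism $B\to\C[t]$ given by $y_i\mapsto t^{a_i}$. It sends $y_0$ to $t^\mu$, and such a monomial to a power of $t$ whose exponent is congruent to $\sum\alpha_jq_j$ modulo $\mu$. The sums $\sum\alpha_jq_j$ are the mixed radix expansions of $0,1,\dots,\mu-1$, so they are distinct modulo $\mu$. The homomorphism is therefore injective, and
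\[
B\simeq\C[t^{a_0},\dots,t^{a_k}].
\]
Since $t=y_k/y_0$, the normalization of $B$ is $\C[t]$ and $B[y_0^{-1}]=\C[t,t^{-1}]$. Thus $\Gamma_0\setminus\{0\}$ is smooth and is a single free orbit. The multiplicity at the origin is $\min a_i=\mu$.

The first formula follows from $\prod d_j=\mu\prod_{j\geqslant1}a_j$. For the second, $\sum(e_j-1)q_j=q_0-q_k=\mu-1$, so
\[
\sum d_j-\sum a_i=\sum_{j=1}^k(e_j-1)(\mu+q_j)-\mu=c-1.\qedhere
\]
\end{proof}

\subsection{Multiplicity and the dualizing sheaf}

We use Rosenlicht's description of the dualizing sheaf of a reduced curve by rational differentials on its normalization \cite[Chapter IV]{Serre}.

\begin{proposition}\label{conductor}
Let $\Gamma$ be a reduced projective curve that is a local complete intersection. Let $C$ be an irreducible component, of multiplicity $\mu\geqslant2$ at a point $p$. Then
\[
\deg(\omega_\Gamma|_C)+2\;\geqslant\;\tfrac23\,\mu\bigl(\lfloor\log_2\mu\rfloor-1\bigr).
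\]
\end{proposition}

\begin{proof}
Let $\widetilde C\to C$ be the normalization. Write $\cO=\cO_{C,p}$, with maximal ideal $\m$ and normalization $\widetilde\cO$, and put $\delta=\dim\widetilde\cO/\cO$. Let $\eta$ generate $\omega_\Gamma$ at $p$, and let $P$ be the sum of its pole orders at the points of $\widetilde C$ over $p$.

The sheaf $\omega_\Gamma$ contains the regular differentials on the normalization of $\Gamma$. So at any point of $\Gamma$, a local generator has pole order at least $0$ on every branch. Hence
\begin{equation}\label{P0}
\deg(\omega_\Gamma|_C)\geqslant 2g(\widetilde C)-2+P\geqslant P-2 .
\end{equation}
Let $k+1$ be the embedding dimension of $\Gamma$ at $p$. We give two lower bounds for $P$, one useful for large $k$ and one for small $k$.

The germ $(\Gamma,p)$ is defined in $\C^{k+1}$ by $k$ equations $g_1,\dots,g_k$ of order at least two. In general linear coordinates $y_0,\dots,y_k$ we may take
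\[
\eta=dy_0/J,\qquad J=\det(\partial g_i/\partial y_j)_{1\leqslant i,j\leqslant k}.
\]
The function $J$ has order at least $k$ at the origin. On a branch of $C$ of multiplicity $\mu_i$ it therefore vanishes to order at least $k\mu_i$, while $dy_0$ vanishes to order $\mu_i-1$. Summing over the branches of $C$ gives
\begin{equation}\label{P1}
P\geqslant(k-1)\mu .
\end{equation}

Next, a section of $\omega_C$, extended by zero on the other components, is a section of $\omega_\Gamma$. Over $p$ we thus have inclusions
\[
\omega_{\widetilde C}\subset\omega_C\subset\cO\,\eta\subset\widetilde\cO\,\eta .
\]
The total colength is $P$, and the first and last inclusions each have colength $\delta$. So $P\geqslant2\delta$. For an integer $s\geqslant0$, the space $\widetilde\cO/\m^{s+1}\widetilde\cO$ has dimension $(s+1)\mu$. The image of $\cO$ in it has dimension at most
\[
\dim\cO/\m^{s+1}\leqslant\binom{k+1+s}{s}\leqslant2^{k+s}.
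\]
It follows that $\delta\geqslant(s+1)\mu-2^{k+s}$. Put $h=\lfloor\log_2\mu\rfloor$. If $h\geqslant k$, the choice $s=h-k$ gives
\begin{equation}\label{P2}
P\geqslant2(h-k)\mu ,
\end{equation}
and this is trivially true if $h<k$.

Adding twice \eqref{P1} to \eqref{P2} yields $3P\geqslant2(h-1)\mu$. We conclude by \eqref{P0}.
\end{proof}

\section{Seshadri constants}

We now pass from curves to manifolds. The upper bounds come from extending a given singular curve, and the lower bounds from restricting to one.

\subsection{Upper bounds}

\subsubsection{Extending a curve}

The construction adds variables of weight one to the equations of the curve. For a monomial curve this is a deformation of negative weight in the sense of Pinkham \cite{Pin}. What matters here is that the total space can be made smooth while the singular curve is kept as a section.

\begin{proposition}\label{extend}
Give $z,y_0,\dots,y_k$ the positive weights $1,a_0,\dots,a_k$. Let $f_1,\dots,f_k\in\C[z,y]$ be homogeneous of positive degrees $d_1,\dots,d_k$, and put
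\[
\ell=\frac{\prod d_j}{\prod a_i},\qquad N=\sum d_j-\sum a_i .
\]
Assume that:
\begin{enumerate}
\item[(i)] at every nonzero solution $y$ of $f_1(0,y)=\dots=f_k(0,y)=0$, the matrix $(\partial f_j/\partial y_i)$ has rank $k$ and the stabilizer in $\C^*$ is trivial;
\item[(ii)] the scheme $\{f_1(1,y)=\dots=f_k(1,y)=0\}\subset\C^{k+1}$ is an integral curve, of multiplicity $\mu\geqslant\ell$ at the origin.
\end{enumerate}
Then for every $n\geqslant k+1$ there are a pair $(X,A)$ of dimension $n$ as in Lemma \ref{wci} and a point $p$ on an integral curve section, such that
\[
A^n=\ell,\qquad K_X\sim(N-n)A,\qquad\varepsilon(X,A;p)=\ell/\mu .
\]
\end{proposition}

\begin{proof}
Add variables $x=(x_1,\dots,x_{n-1})$ of weight one. Let $\Lambda$ be the vector space of tuples $(G_1,\dots,G_k)$, where $G_j\in\C[x,z]$ is a form of degree $d_j$ in the ideal $(x_1,\dots,x_{n-1})$. For a general element of $\Lambda$ put
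\[
F_j=f_j(z,y)+G_j(x,z),\qquad V=\{F_1=\dots=F_k=0\}\subset\C^{n+k+1}.
\]
We check that the $dF_j$ are independent on $V\setminus\{0\}$, in three cases.

\emph{Points with $x\neq0$.} Let $U\subset\C^{n+k+1}$ be this open set. At each point of $U$ the evaluation map $\Lambda\to\C^k$ is surjective, as the monomials $x_i^{d_j}$ show. The universal zero scheme in $U\times\Lambda$ is thus an affine bundle over $U$, and is smooth of codimension $k$. By generic smoothness, its fibre over a general element of $\Lambda$ is smooth of codimension $k$ in $U$.

\emph{Points with $x=0$ and $z\neq0$.} There $\partial F_j/\partial x_i=\gamma_{ij}z^{d_j-1}$, where $\gamma_{ij}$ is the coefficient of $x_iz^{d_j-1}$ in $G_j$. The matrix $(\gamma_{ij})$ is general of size $(n-1)\times k$, so it has rank $k$.

\emph{Points with $x=0$ and $z=0$.} There $\partial F_j/\partial y_i=\partial f_j/\partial y_i$, which has rank $k$ by (i).

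The stabilizer is trivial in the first two cases because a coordinate of weight one is nonzero, and in the third by (i). So Lemma \ref{wci} applies. There are $n$ variables $x_1,\dots,x_{n-1},z$ besides the $y_i$, which gives $A^n=\ell$ and $K_X\sim(N-n)A$.

The $x_i$ are sections of $\cO_X(A)$. Let $\Gamma\subset X$ be their common zero scheme. Since the $G_j$ vanish for $x=0$, the open subscheme $\Gamma\cap\{z\neq0\}$ is the curve in (ii). The set $\Gamma\cap\{z=0\}$ is finite by (i). Hence $\Gamma$ is a curve section. It has no isolated or embedded points, so it is integral. Let $p$ be the point $x=y=0$, $z=1$. Then $\mult_p\Gamma=\mu\geqslant A^n$, and Lemma \ref{ladder} gives $\varepsilon(X,A;p)=\ell/\mu$.
\end{proof}

\subsubsection{Proofs}

\begin{proof}[Proof of Theorem \ref{examples} and Corollary \ref{three}]
Apply Proposition \ref{extend} to the binomials \eqref{tower}, which do not involve $z$. By Lemma \ref{monomial}, conditions (i) and (ii) hold, with $\ell=1$ and $N=c-1$. The remaining assertions of the theorem are in Lemma \ref{wci}.

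If all $e_j=2$, then $\mu=2^k$ and $c=k2^k$. For $k\geqslant2$ we have $c-2\geqslant k+1\geqslant3$. The choices $n=c$, $c-1$ and $c-2$ give $K_X\sim-A$, $K_X\sim0$ and $K_X\sim A$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, upper bounds]
In Theorem \ref{examples} we have $A-K_X\sim(n+2-c)A$. Therefore
\begin{equation}\label{crit}
\varepsilon_n\leqslant1/\mu\qquad\text{whenever } c\leqslant n+2 \text{ and } k\leqslant n-1 .
\end{equation}

Given $n\geqslant2$, let $k\geqslant1$ be the largest integer with $k2^k\leqslant n+2$, and take all $e_j=2$. Then $2^{k+1}\leqslant n+2$: this is clear for $k\geqslant2$, and for $k=1$ it says $n\geqslant2$. In particular $k+1\leqslant\log_2(n+2)\leqslant n$. By maximality $n+2<(k+1)2^{k+1}$, so \eqref{crit} gives
\[
\varepsilon_n\leqslant2^{-k}<\frac{2(k+1)}{n+2}\leqslant\frac{2\log_2(n+2)}{n+2}.
\]

For the asymptotic bound we let one of the $e_j$ vary. For large $n$ put
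\[
E=\bigl\lfloor\sqrt{\log_2n}\bigr\rfloor,\qquad T=\frac{n}{\log_2n+2E}.
\]
Let $b$ be the integer with $2^bE\leqslant T<2^{b+1}E$, and let $e=\lfloor T/2^b\rfloor$. Then $0\leqslant b\leqslant\log_2n$ and $2\leqslant E\leqslant e<2E$. Take $k=b+1$ and $(e_1,\dots,e_k)=(2,\dots,2,e)$. We get
\[
(1-1/E)\,T\leqslant\mu=2^be\leqslant T,\qquad c=\mu(b+e-1)\leqslant n .
\]
By \eqref{crit}, $\varepsilon_n\leqslant1/\mu=(1+o(1))(\log_2n)/n$.
\end{proof}

\begin{remark}
For $k=1$, $e_1=2$ and $n=2$ we recover a del Pezzo surface of degree one and the value $1/2$ at the singular point of an anticanonical curve, computed in \cite{Br06}. The next cases are $X_{12}\subset\PP(1^4,3,4)$ and $X_{10,12}\subset\PP(1^6,4,5,6)$. They give $\varepsilon_4\leqslant1/3$ and $\varepsilon_6\leqslant1/4$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{values}]
Write $r=\ell/\mu$ with integers $1\leqslant\ell<\mu$. Take $k=1$, weights $a=\mu+1$ for $y_0$ and $b=\mu+2$ for $y_1$, and
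\[
f=y_0^{\ell b}+y_1^{\ell a}+y_1^{\mu}z^{b(\ell a-\mu)},
\]
which is homogeneous of degree $\ell ab$.

At a nonzero solution of $y_0^{\ell b}+y_1^{\ell a}=0$ both coordinates are nonzero. As $a$ and $b$ are coprime, condition (i) of Proposition \ref{extend} holds. The polynomial
\[
f(1,y)=y_0^{\ell b}+y_1^\mu\bigl(1+y_1^{\ell a-\mu}\bigr)
\]
is irreducible, by Eisenstein's criterion at a root of $1+y_1^{\ell a-\mu}$. Its order at the origin is $\mu$, so (ii) holds.

Here $N=\ell ab-a-b\geqslant\mu^2+\mu-1\geqslant5$. We may therefore take $n=N+1$, $N$ or $N-1$, and obtain $K_X\sim-A$, $0$ or $A$. In each case $\Pic X=\Z A$ and $\varepsilon(X,A;p)=r$.
\end{proof}

\subsection{Lower bounds}

For completeness we include the usual passage from freeness to Seshadri constants, as in \cite{BS}.

\begin{proof}[Proof of Theorem \ref{main}, lower bound]
Let $A$ be ample and adjoint, and put $H=K_X+(n+1)A$. By Fujita \cite{Fuj87}, $H$ is ample unless $(X,A)\simeq(\PP^n,\cO(1))$, in which case all Seshadri constants of $A$ equal $1$. So assume that $H$ is ample. By Theorem \ref{free} it defines a finite morphism. Given an integral curve $C\ni p$, some member of $|H|$ passes through $p$ without containing $C$. Since $(n+2)A-H=A-K_X$ is nef,
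\[
(n+2)\,A\cdot C\geqslant H\cdot C\geqslant\mult_pC .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{log}]
There is nothing to prove if $\sigma\leqslant4$. Otherwise let $\Gamma$ be the given reduced curve section. By Lemma \ref{ladder} it has a component $C$ with $\sigma=\mu/\ell$, where $\mu=\mult_pC$ and $\ell=A\cdot C\geqslant1$. Since $A-K_X$ is nef, \eqref{adj} gives $\deg(\omega_\Gamma|_C)\leqslant n\ell$. Proposition \ref{conductor} then yields
\[
\mu(\log_2\mu-2)\leqslant\tfrac32(n\ell+2)\leqslant\tfrac32\,\ell(n+2).
\]
Dividing by $\ell$ and using $\mu\geqslant\sigma$, we obtain $\sigma(\log_2\sigma-2)\leqslant\frac32(n+2)$.

This implies $\sigma\leqslant(\frac32+o(1))\,n/\log_2n$, which is the stated lower bound for the infimum. The upper bound holds because, in the examples used for Theorem \ref{main}, the point lies on an integral curve section.
\end{proof}

\begin{thebibliography}{99}

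\bibitem{AS} U.~Angehrn, Y.-T.~Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995), 291--308.

\bibitem{BS} Th.~Bauer, T.~Szemberg, \emph{On the Seshadri constants of adjoint line bundles}, Manuscripta Math. \textbf{135} (2011), 215--228.

\bibitem{Br06} A.~Broustet, \emph{Constantes de Seshadri du diviseur anticanonique des surfaces de del Pezzo}, Enseign. Math. \textbf{52} (2006), 231--238.

\bibitem{Br09} A.~Broustet, \emph{Non-annulation effective et positivit\'e locale des fibr\'es en droites amples adjoints}, Math. Ann. \textbf{343} (2009), 727--755.

\bibitem{Dem} J.-P.~Demailly, \emph{Singular Hermitian metrics on positive line bundles}, Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 87--104.

\bibitem{Fuj87} T.~Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, Algebraic geometry (Sendai, 1985), Adv. Stud. Pure Math. 10, North-Holland, 1987, 167--178.

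\bibitem{Fuj90} T.~Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. 155, Cambridge Univ. Press, 1990.

\bibitem{Hamm} H.~Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. \textbf{191} (1971), 235--252.

\bibitem{Han} J.~Han, \emph{A linear bound for Fujita's freeness conjecture}, arXiv:2609.01574.

\bibitem{KP} C.~Kirfel, R.~Pellikaan, \emph{The minimum distance of codes in an array coming from telescopic semigroups}, IEEE Trans. Inform. Theory \textbf{41} (1995), 1720--1732.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Mori} S.~Mori, \emph{On a generalization of complete intersections}, J. Math. Kyoto Univ. \textbf{15} (1975), 619--646.

\bibitem{OAI} OpenAI, \emph{Fujita's freeness conjecture}, preprint, 23 September 2026, \texttt{github.com/openai/math}.

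\bibitem{Pin} H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem{Ros} L.~R\"osler, \emph{On Seshadri constants of adjoint divisors on surfaces and threefolds in arbitrary characteristic}, arXiv:2601.16094.

\bibitem{Serre} J.-P.~Serre, \emph{Groupes alg\'ebriques et corps de classes}, Hermann, 1959.

\end{thebibliography}

\end{document}
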